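# Four Latin squares suffice: the optimal degree of coboundary expanders with complete skeleton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubotzky and Meshulam proved that the union of $10^{11}$ random Latin squares is an $\mathbb F_2$-coboundary expander, and suggested that four squares suffice. We prove this, with one expansion constant for all abelian coefficient groups. Three squares never suffice. In every dimension $k\ge2$, we also show that the least maximum degree of a family of coboundary expanders with complete, or complete partite, $(k-1)$-skeleton is exactly $k+2$. The infimum of the possible average degrees is $k+1$, and it is not attained.

## 1. Introduction

Fix $k\ge2$. Let $K$ be either $\Delta$, the $k$-skeleton of the simplex on $n$ vertices, or $T=V_0*\dots*V_k$, where $|V_i|=n$. Faces of dimension $k$, $k-1$ and $k-2$ are called *chambers*, *panels* and *ridges*. A subcomplex $Y$ is *spanning* if it contains every panel. We identify it with its set of chambers. The *degree* of a panel is the number of chambers of $Y$ containing it.

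Let $A\ne0$ be an abelian group and $\phi\in C^{k-1}(K;A)$. Write $|\phi|$ for the size of its support, and $\|\phi\|=\min_\psi|\phi+\delta\psi|$. A chamber $t$ is *violated* if $\delta\phi(t)\ne0$, and $|\delta\phi|_Y$ is the number of violated chambers of $Y$. Put
$$h(Y;A)=\min_{\|\phi\|>0}\frac{|\delta\phi|_Y}{\|\phi\|},\qquad h(Y)=\min_A h(Y;A).$$
If $h(Y)>0$, then $H_{k-1}(Y;\mathbb Z)=0$ by the universal coefficient theorem.

For $k=2$, a Latin square is a set of triangles of $T$ covering each edge exactly once. Let $Y_d=L_1\cup\dots\cup L_d$, where the $L_i$ are independent uniformly random Latin squares. We write a.a.s. for "with probability tending to 1 as $n\to\infty$".

### Previous results

Lubotzky and Meshulam [LM] proved that a.a.s. $h(Y_d;\mathbb F_2)\ge10^{-11}$ for $d=10^{11}$. They remarked that $d=3$ fails with positive probability and suggested that the threshold is $4$. As a weaker question, they asked for the least $d$ such that a.a.s. $H_1(Y_d;\mathbb F)=0$ for a given field $\mathbb F$, noting that $100$ suffices for $\mathbb R$. I know of no later improvement of these bounds.

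Using Keevash's construction of designs, Lubotzky, Luria and Rosenthal [LLR] obtained spanning $\mathbb F_2$-expanders in $\Delta$ for every $k$, with maximum degree a sufficiently large constant. Mészáros [M1] proved expansion for unions of sufficiently many determinantal hypertrees.

There are also $\mathbb F_2$-coboundary expanders with bounded *vertex* degrees, due to Chapman and Lubotzky [CL] for $k=2$ and to the recent preprint [O] for $k\ge3$. Those complexes have sparse skeleta, so they do not bear on the thresholds studied here.

### New results

**Theorem 1.** There is an absolute $\varepsilon>0$ such that, for every fixed $d\ge4$, a.a.s. $h(Y_d)\ge\varepsilon d$. In particular, a.a.s. $H_1(Y_d;\mathbb Z)=0$.

If $d\le3$ and $\mathbb F$ is a field, then $h(Y_d;\mathbb F)=O(1/\log n)$ for every choice of the squares, and $H_1(Y_d;\mathbb F)\ne0$ with probability at least $1/2-o(1)$.

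Thus both questions of [LM] have the answer $4$. The next two theorems give the optimal degree in every dimension.

**Theorem 2.** For every $k\ge2$ and $\eta>0$ there is $\varepsilon>0$ with the following property. For all large $n$, both $\Delta$ and $T$ have a spanning subcomplex $Y$ with maximum degree at most $k+2$, average degree at most $k+1+\eta$, and $h(Y)\ge\varepsilon$.

**Theorem 3.** For every $k\ge2$ and $D$ there is $C$ with the following property. Let $Y$ be a spanning subcomplex of $\Delta$ or $T$ with maximum degree at most $D$. If $h(Y;\mathbb F)\ge\varepsilon$ for some field $\mathbb F$ and some $0<\varepsilon\le1$, then the average degree of $Y$ is at least
$$k+1+e^{-C/\varepsilon}-C/n.$$
In particular, maximum degree at most $k+1$ forces $h(Y;\mathbb F)=O_k(1/\log n)$.

Theorem 2 uses a new construction that needs no design theory. We do not claim that $k+2$ suffices in the random model of [LLR], or for uniformly random Latin hypercubes.

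## 2. Preliminaries

Let $N$ be the number of panels. For large $n$ there are at most $2kN/n$ ridges. Each panel lies in between $n-k$ and $n$ chambers of $K$. Hence a nonzero $(k-1)$-coboundary has support larger than $n-k$, because each chamber on one support panel contains another.

The *panel graph* of $Y$ joins two panels if they lie in a common chamber of $Y$. The terms $Y$-connected, $Y$-component and $Y$-distance refer to this graph.

Call $\phi$ *minimal* if $|\phi|=\|\phi\|$. By the triangle inequality, restricting a minimal cochain to part of its support gives a minimal cochain. Both $|\phi|$ and $|\delta\phi|_Y$ are additive over the $Y$-components of the support. To bound $h(Y)$ from below, it therefore suffices to consider **minimal cochains with nonempty $Y$-connected support**.

A graph of maximum degree $D$ has at most $(4D)^s$ connected $s$-sets through a given vertex. We also use
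$$\sum_{j\le\theta m}\frac{(Cm)^j}{j!}\le(eC/\theta)^{\theta m}\qquad(0<\theta\le C).\tag{1}$$
The notation $o_\varepsilon(1)$ means a quantity tending to $0$ with $\varepsilon$, uniformly in $n$ and $m$, when previously chosen constants are fixed.

The following lemma is the standard cone argument; see [MW, DK].

**Lemma 4.** With $c_k=2^{-k-1}$, we have $|\delta\phi|_K\ge c_kn\|\phi\|$ for every $A$ and $\phi$.

*Proof.* If an operator $s$ on integer chains satisfies $\partial s+s\partial=1$ on panels, then $\phi$ differs from $(\delta\phi)\circ s$ by a coboundary. For $\Delta$, let $s$ be the cone from a uniform vertex. Averaging gives $n\|\phi\|\le(k+1)|\delta\phi|_K$.

For $T$, choose independent uniform vertices $a_i\in V_i$. If $V_i$ is the first class missed by the face $\sigma=x_0*\dots*x_{i-1}*\tau$, put
$$s\sigma=(-1)^i(x_0-a_0)*\dots*(x_{i-1}-a_{i-1})*a_i*\tau.$$
This is the tensor product of the cone homotopies of the $V_i$, and $\partial s+s\partial=1$ below the top dimension. For a uniform panel missing $V_i$, each of the $2^i$ chambers in $s\sigma$ is uniform. Thus $\|\phi\|\le\sum_i2^i|\delta\phi|_K/n$. ∎

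The next lemma lets us handle all coefficient groups at once. Related uses of torsion bounds and of the span of a set of boundaries appear in [HKP, ŁP]. Call an integer vector *short* if its squared length is at most $k+1$.

**Lemma 5.** Let $\Omega$ be finite, and let $\Lambda\le\mathbb Z^\Omega$ be generated by short vectors.

(a) The torsion subgroup of $\mathbb Z^\Omega/\Lambda$ has order at most $(k+1)^{|\Omega|}$.

(b) Let $\mathcal V$ be a set of short vectors such that $(\Lambda+\langle\mathcal V\rangle)/\Lambda$ can be generated by $g$ elements. For every integer $q\ge2$ there is $P\subseteq\mathcal V$ with
$$\Lambda+\langle P\rangle=\Lambda+\langle\mathcal V\rangle,\qquad |P|\le qg+\frac{|\Omega|\log(k+1)}{\log q}.$$

*Proof.* The order in (a) divides a nonzero minor of a matrix of short generators. Apply Hadamard's inequality.

For (b), add at most $g$ members of $\mathcal V$ to $\Lambda$ to obtain a subgroup of finite index in $\Lambda+\langle\mathcal V\rangle$. By (a), the quotient $Q$ has order at most $(k+1)^{|\Omega|}$. For each prime $p$, choose $r_p=\dim Q/pQ\le g$ members of $\mathcal V$ spanning $Q/pQ$. Together they generate $Q$. Finally, $\sum_{p\le q}r_p\le(q-1)g$ and $\sum_{p>q}r_p\le\log|Q|/\log q$. ∎

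When applying (b), we use that a subgroup of an abelian group with $g$ generators can be generated by $g$ elements.

## 3. Estimates for one random Latin square

In Sections 3–5, $k=2$ and $K=T$. Let $L$ be a uniform Latin square, viewed as a subset of $[n]^3$. We use two external results.

- There are at least $(n!)^{2n}/n^{n^2}\ge(n/e^2)^{n^2}$ Latin squares [LW, Chapter 17].
- Allsop and Morris [AM, Theorem 1.1] proved the following. If $\alpha,\beta>0$, $2\alpha+\beta<1$, and a partial Latin square $P$ occupies at most $\alpha n$ rows and $\beta n$ columns, then $\Pr(P\subseteq L)\le(C(\alpha,\beta)/n)^{|P|}$.

Taking $\alpha=\beta=1/4$, we obtain an absolute constant $C_0\ge e^2$ such that
$$\Pr(P\subseteq L)\le(C_0/n)^{|P|}\qquad\text{if }|P|\le n/4.\tag{2}$$
For larger sets we use a weighted form of the entropy method of [LL].

**Lemma 6.** Fix $M\ge1$. Let $f:[n]^3\to[1/M,M]$ and $f_{ij}=\frac1n\sum_sf(i,j,s)$. For every $P\subseteq[n]^3$,
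$$\mathbb E\Big[1_{P\subseteq L}\prod_{t\in L}f(t)\Big]\le\Big(\frac{e^2M^2}{n}\Big)^{|P|}e^{O_M(n\log^2n)}\prod_{i,j}f_{ij}.$$
In particular, (2) holds for every $P$ with an extra factor $e^{O(n\log^2n)}$.

*Proof.* We may assume that some square contains $P$. Let $Z=\sum_{L'\supseteq P}\prod_{t\in L'\setminus P}f(t)$, and choose $L'$ with probability proportional to its summand. Then
$$\log Z=\operatorname{Ent}(L')+\mathbb E\sum_{t\in L'\setminus P}\log f(t).$$

Give the rows and columns independent uniform labels $x_i,y_j\in[0,1]$. Reveal the cells in decreasing lexicographic order of $(x_i,y_j)$. A symbol is *available* at a cell if it has not appeared earlier in that row or column. The chain rule and Gibbs' inequality give
$$\log Z\le\sum_{(i,j)\text{ not filled by }P}\mathbb E\log\sum_{s\text{ available}}f(i,j,s).$$

Condition on $L'$, $x_i=x$ and $y_j=y$. Every symbol other than $L'(i,j)$ is available with probability $xy$. So the inner sum has expectation at most
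$$M+xynf_{ij}\le nf_{ij}(xy+M^2/n).$$
The product $xy$ has density $\log(1/z)$ on $[0,1]$, which gives
$$\int_0^1\!\!\int_0^1\log(xy+M^2/n)\,dx\,dy=-2+O_M(n^{-1}\log^2n).$$
By Jensen's inequality, $Z\le e^{O_M(n\log^2n)}\prod(nf_{ij}/e^2)$, where the product is over the cells not filled by $P$. Divide by the number of Latin squares. Restoring the factors $f(t)$ and $f_{ij}$ at the cells of $P$ costs at most $M^{2|P|}$. ∎

## 4. Large cochains

As in [LM], we treat large and small cochains separately. We first show that three squares already leave very little homology. Mészáros [M2] proved the analogous statement for determinantal hypertrees and 1-out complexes. We follow his strategy, replacing graph limits by sampling.

**Lemma 7.** For every $\varepsilon>0$, a.a.s. $H_1(Y_3;\mathbb Z)$ can be generated by at most $\varepsilon n^2$ elements.

*Proof.* Fix a prime $p$, a number $0<\xi<1/2$, and an orientation of the edges. Let $\phi\in C^1(T;\mathbb F_p)$. For an edge $\sigma=xy$, let $Q_\sigma$ be the distribution of $\phi(x,z)+\phi(z,y)$ for a uniform $z$ in the third class. The fraction of unviolated triangles on $\sigma$ is $Q_\sigma(\phi(\sigma))$.

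Apply Lemma 6 with $P=\emptyset$ and $f=\xi+1_{\delta\phi=0}$. Do this three times, letting each vertex class play the role of the symbols. Multiplying the bounds gives
$$\Pr(\phi\in Z^1(Y_3;\mathbb F_p))\le e^{o(n^2)}\prod_\sigma\big(\xi+Q_\sigma(\phi(\sigma))\big).\tag{3}$$

Sample $s=\lceil\sqrt n\rceil$ vertices independently from each class. Define $\widehat Q_\sigma$ in the same way as $Q_\sigma$, using only sampled vertices $z$. By the variance bound for a sample mean, some sample satisfies
$$\sum_\sigma\big|\widehat Q_\sigma(\phi(\sigma))-Q_\sigma(\phi(\sigma))\big|\le3n^2/\sqrt s.$$
For this sample, (3) also holds with $\widehat Q$ in place of $Q$.

The family $\widehat Q$ is determined by the sample and the values of $\phi$ on edges meeting it. So it has at most $n^{3s}p^{6sn}=e^{o(n^2)}$ possible values. For each fixed family,
$$\sum_\phi\prod_\sigma\big(\xi+\widehat Q_\sigma(\phi(\sigma))\big)=(1+p\xi)^{3n^2}.$$
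Since $\xi$ is arbitrary, $\mathbb E|Z^1(Y_3;\mathbb F_p)|=e^{o(n^2)}$. By Markov's inequality, $b_p=\dim H_1(Y_3;\mathbb F_p)$ satisfies $b_p/n^2\to0$ in probability.

The least number of generators of $H_1(Y_3;\mathbb Z)$ is $\max_pb_p$, and its free rank is at most $b_2$. By Lemma 5(a), $b_p\le b_2+3n^2\log3/\log q$ for all $p>q$. Take $q$ to be a large constant, and apply the preceding paragraph to the primes up to $q$. ∎

**Proposition 8.** For every $c>0$ there is $\varepsilon>0$ such that a.a.s., for every $A$ and every $\phi$ with $\|\phi\|\ge cn^2$, we have $|\delta\phi|_{Y_4}\ge\varepsilon n^2$.

*Proof.* Condition on a $Y_3$ satisfying the conclusion of Lemma 7. For $F\subseteq Y_3$ and a set $P$ of triangles, let $E(F,P)$ consist of the triangles of $T$ whose boundaries are not integer combinations of boundaries of triangles in $(Y_3\setminus F)\cup P$.

Suppose $\phi$ is a counterexample, and let $F$ be its set of violated triangles in $Y_3$. Then $|F|\le\varepsilon n^2$, so $H_1(Y_3\setminus F;\mathbb Z)$ has at most $2\varepsilon n^2$ generators.

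Apply Lemma 5(b) with $\Lambda=\langle\partial t:t\in Y_3\setminus F\rangle$ and $q=\lceil\varepsilon^{-1/2}\rceil$, taking for $\mathcal V$ the boundaries of the unviolated triangles of $L_4$. We obtain a set $P\subseteq L_4$ of $o_\varepsilon(1)n^2$ unviolated triangles such that $E=E(F,P)$ contains no unviolated triangle of $L_4$. On the other hand, $E$ contains every violated triangle of $T$. By Lemma 4,
$$|E|\ge cn^3/8,\qquad P\subseteq L_4,\qquad |L_4\cap E|\le\varepsilon n^2.\tag{4}$$

Now fix $(F,P)$ with $|E|\ge cn^3/8$. Apply Lemma 6 with $f=1-\frac12 1_E$, and then the AM–GM inequality. The probability of (4) is at most
$$2^{\varepsilon n^2}(4e^2/n)^{|P|}e^{-cn^2/16+o(n^2)}.$$
By (1), the sum over all $F$ and $P$ of the permitted sizes is at most $\exp\big((-c/16+o_\varepsilon(1)+o(1))n^2\big)$. This tends to zero if $\varepsilon$ is small. ∎

## 5. Small cochains

Give the triangles of $L_i$ colour $i$, for $1\le i\le4$. In Lemmas 9 and 10 and in the proof of Proposition 12, triangles are counted with their colours. Thus each edge lies in exactly four triangles of $Y_4$.

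**Lemma 9.** There is an absolute $\alpha\in(0,1/3)$ such that a.a.s. the following hold.

(a) In every vertex link, every set $U$ of at most $n$ vertices has at least $\alpha|U|$ edges leaving it.

(b) Every set of $v$ vertices, where $1\le v\le n^{1/20}$, spans fewer than $6v/5$ triangles.

*Proof.* (a) By symmetry, a link consists of four independent uniform perfect matchings. Suppose $U$ fails and has $a$ and $b$ vertices on the two sides. Each matching then has at least $j=\lceil(1-\alpha)|U|/2\rceil$ edges inside $U$. Here $1\le j\le n/2$, and both $a-j$ and $b-j$ lie in $[0,3\alpha j]$.

For small $\alpha$, we have $\binom ni\le\binom nj^{1/20}$ whenever $i\le3\alpha j$ and $j\le n/2$. Hence the expected number of such $U$ with given $a,b$ is at most
$$\binom na\binom nb\left(\frac{\binom aj\binom bj}{\binom nj}\right)^4\le\binom nj^{-2}\left(\binom n{a-j}\binom n{b-j}\right)^5\le\binom nj^{-3/2}.$$
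There are at most $(j+1)^2$ pairs $(a,b)$ for each $j$, so the sum is $O(n^{-3/2})$. There are $3n$ links.

(b) Put $b=\lceil6v/5\rceil$. By (2), the failure probability for a given $v$ is at most $(3n)^v(4v^3C_0/n)^b\le(12C_0n^{-1/60})^b$. Sum over $v$. ∎

Let $H$ be a set of vertices and let $D>0$. An *$(H,D)$-configuration* is a multigraph $\Gamma$ of the following kind.

- Its *nodes* are distinct edges of $T$, forming a graph of maximum degree at most $D$.
- Its *arcs* are labelled by distinct coloured triangles of $T$.
- An arc between two different nodes is labelled by a triangle containing both.
- A loop at $\sigma$ is labelled by a triangle $\sigma\cup\{x\}$ with $x\in H$.

The configuration *occurs* if each label lies in the square of its colour. Write $v(\Gamma)$ and $a(\Gamma)$ for its numbers of nodes and arcs.

**Lemma 10.** There is an absolute $C_1$ with the following property. Let $D=D(n)$ and $\lambda=\lambda(n)$ satisfy $1\le\lambda\le n/(16C_0D)$. Then a.a.s., for every $H$ with $|H|\le D$, every occurring $(H,D)$-configuration satisfies
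$$(a-v)\log\lambda\le C_1\Big(v+\lambda^2(|H|+1)^2+(|H|+1)\log n+1_{a>n/4}\,n\log^2n\Big).\tag{5}$$

*Proof.* Deleting components with $a\le v$ does not decrease the left side or increase the right side. So we consider only configurations in which every component has $a>v$. Fix $H$ and put
$$w(\Gamma)=(C_0/n)^a\lambda^{a-v}(64eC_0)^{-v}.$$

A connected configuration with $s$ nodes consists of a spanning tree and $x\ge2$ further arcs. There are at most $3n^2\,4^s(8n)^{s-1}$ choices for the tree, including its nodes and labels. Each further arc has at most $8s(\min(s,D)+|H|)$ possibilities. Put
$$y_s=8C_0\lambda s(\min(s,D)+|H|)/n.$$
Then $y_s\le s$ and $ny_s\le8C_0\lambda s^2(|H|+1)$. The connected configurations therefore have total weight at most
$$\sum_s3n^2(2e)^{-s}\sum_{x\ge2}\frac{y_s^x}{x!}\le\sum_s3n^2y_s^2\,2^{-s}\le C\lambda^2(|H|+1)^2,$$
with $C$ absolute. Weight is multiplicative over components, so the total weight of all configurations considered is at most $\exp(C\lambda^2(|H|+1)^2)$.

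By (2), Lemma 6 and independence of the squares, $\Gamma$ occurs with probability at most $(C_0/n)^ae^{r(\Gamma)}$. Here $r(\Gamma)=C'1_{a>n/4}\,n\log^2n$, with $C'$ absolute. By Markov's inequality,
$$\sum_{\Gamma\text{ occurring}}\lambda^{a-v}(64eC_0)^{-v}e^{-r(\Gamma)}\le(3n)^{2|H|+2}e^{C\lambda^2(|H|+1)^2}$$
except with probability at most $(3n)^{-2|H|-2}$. These probabilities sum to $o(1)$ over all $H$. Taking the logarithm of a single term gives (5). ∎

The last term of (5) is too large for configurations of size near $n$. We avoid it by passing to a much smaller subconfiguration. For a node set $U$, let $a(U)$ be the number of arcs inside it, and put $\operatorname{ex}(U)=a(U)-|U|$.

**Lemma 11.** Let $0<\theta\le1$. Suppose a multigraph has $m$ nodes, and every node set $W$ meets at least $(1+\theta)|W|$ arcs. For every integer $1\le u\le m$ there is a node set $U$ with
$$\operatorname{ex}(U)\ge\theta u/2,\qquad |U|=O_\theta(u\log(2m/u)).$$

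*Proof.* Let $R$ be the least integer with $(1+\theta/2)^Ru>m$. Suppose $|U|\ge u$ and $\operatorname{ex}(U)<\theta u/2$. Let $U_j$ be the set of nodes within distance $j$ of $U$. The sequence $\operatorname{ex}(U_j)$ is nondecreasing. If it were constant for $j\le R$, then for $j<R$ we would have
$$|U_{j+1}|=a(U_{j+1})-\operatorname{ex}(U)\ge(1+\theta)|U_j|-\theta u/2\ge(1+\theta/2)|U_j|.$$
This gives $|U_R|>m$, which is impossible.

So $U_R$ contains an arc that is neither inside $U$ nor in a breadth-first forest rooted at $U$. Add to $U$ the forest paths from the ends of this arc. This adds at most $2R$ nodes and increases the excess. Starting from any $u$ nodes, at most $2u$ such steps suffice. ∎

**Proposition 12.** There are absolute $c,\varepsilon>0$ such that a.a.s. the following holds for every $A$. Each minimal $\phi$ with $Y_4$-connected support and $|\phi|\le cn^2$ satisfies $|\delta\phi|_{Y_4}\ge\varepsilon|\phi|$.

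*Proof.* Let $G$ be the support graph, and let $m\ge1$ be its number of edges. Let $\nu\le4|\delta\phi|_{Y_4}$ be the number of violated coloured triangles. Assume the conclusions of Lemma 9.

For a vertex set $H$, let $S$ consist of the edges of $G$ disjoint from $H$. A triangle of $Y_4$ containing an edge of $S$ is *crowded* if it also contains a second edge of $S$ or a vertex of $H$. Let $b$ be the number of crowded triangles. Every other triangle on an edge of $S$ has exactly one edge in $G$, and so is violated. Thus
$$\nu\ge4|S|-3b.\tag{6}$$

**Step 1: $m+1\le n^{1/20}$.** Take $H=\emptyset$. The graph $G$ is connected, so it has $v\le m+1$ vertices. These span all crowded triangles, so $b<6v/5$. Hence $\nu>0.4m-3.6$.

Also $\nu\ge1$. Otherwise every vertex of $G$ would lie in at least four crowded triangles, giving $3b\ge4v$. Together these bounds give $\nu\ge m/18$.

**Step 2: few crowded triangles for larger $m$.** Put $\eta=\alpha/76$. For a threshold $D$ specified below, let $H$ be the set of vertices with degree greater than $D$ in $G$. Then $|H|\le2m/D$. We claim that
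$$b\le|S|+\eta m,\qquad |H|^2\le\eta m.\tag{7}$$
Choosing one arc for each crowded triangle gives an occurring $(H,D)$-configuration $\Gamma$ with node set $S$ and $b$ arcs. We use Lemma 10 for two choices of $(D,\lambda)$.

*Suppose $n\log^2n<m\le cn^2$.* Take a constant $\lambda$ with $\log\lambda\ge4C_1/\eta$, and put $D=n/(16C_0\lambda)$. Then $|H|^2\le(32C_0\lambda)^2cm$. If $c$ is small and $n$ is large, we have $|H|\le D$ and $|H|^2\le\eta m$, and each of the four terms in parentheses in (5) is at most $m$. This proves (7).

*Suppose $n^{1/20}-1<m\le n\log^2n$.* Take $D=n^{9/10}$, $\lambda=n^{1/100}$ and $u=\lceil m/\log^3n\rceil$. Then $|H|\le D$ and
$$\lambda^2(|H|+1)^2+(|H|+1)\log n=o(u).$$
In particular $|H|^2\le\eta m$.

If $b>|S|+\eta m$, choose $S'\subseteq S$ maximizing $a(S')-(1+\eta/2)|S'|$. The maximum is at least $\eta m/2$. Since $a(S')\le4|S'|$, we get $|S'|\ge\eta m/8\ge u$. By maximality, $\Gamma[S']$ satisfies the hypothesis of Lemma 11 with $\theta=\eta/2$.

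We obtain $U$ with $\operatorname{ex}(U)\ge\eta u/4$ and $a(U)\le4|U|=O(u\log\log n)=o(n)$. Applying (5) to $\Gamma[U]$ gives $u\log n=O(u\log\log n)$, a contradiction. This proves (7).

**Step 3: the vertices of $H$.** By (6) and (7), $|S|\le\nu+3\eta m$.

Let $z\in H$. Adding the coboundary of a function supported at $z$ shifts all the values $\phi(z,x)$ by a constant and changes no other edge. By minimality, $0$ is a most frequent value of $x\mapsto\phi(z,x)$ on the $2n$ vertices of the link. So each nonzero level set has size at most $n$. By Lemma 9(a), at least $\frac\alpha2\deg_G(z)$ triangles $zxy$ satisfy $\phi(z,x)\ne\phi(z,y)$.

Such a triangle is violated unless $xy\in G$. In that case, either $xy\in S$ or the triangle has a second vertex in $H$. Summing over $z\in H$ gives
$$\tfrac\alpha2(m-|S|)\le3\nu+4|S|+4|H|^2.$$
Therefore $\alpha m/2\le3\nu+5|S|+4\eta m\le8\nu+19\eta m$, and $\nu\ge\alpha m/32$. ∎

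**Proof of Theorem 1.** Propositions 8 and 12 give $h(Y_4)\ge\varepsilon_0$ a.a.s., with $\varepsilon_0>0$ absolute. For fixed $d\ge4$, apply this to $\lfloor d/4\rfloor$ disjoint groups of four squares. A given triangle lies in a given square with probability $1/n$, so a.a.s. no triangle lies in four squares. Hence a.a.s. $h(Y_d)\ge\varepsilon_0\lfloor d/4\rfloor/3$.

For $d\le3$, the bound on $h$ follows from Theorem 3, proved in Section 7. For the homology, let $Z=|L_1\cap L_2\cap L_3|$, so that $\mathbb EZ=1$. By symmetry in a coordinate where they differ, two distinct triangles both lie in $L$ with probability at most $1/(n(n-1))$. Thus $\mathbb EZ^2\le2+o(1)$, and $\Pr(Z>0)\ge1/2-o(1)$.

The edges of a triangle common to all three squares lie in no other triangle of $Y_3$. Two of these edges therefore support a nonzero cocycle of $Y_d$ over any field. Its support is too small for it to be a coboundary. ∎

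## 6. Proof of Theorem 2

The construction is a higher-dimensional analogue of a cycle plus a random matching [BC]. The cycle is replaced by a sum complex, as introduced by Linial, Meshulam and Rosenthal [LMR].

### The deterministic part

Identify the vertex set of $\Delta$, or each class of $T$, with $\mathbb Z_n$. The *level* of a chamber is the sum of its vertices, represented in $\{0,\dots,n-1\}$. Let $X$ be the spanning complex consisting of the chambers of levels $0,\dots,k$. Its maximum degree is at most $k+1$.

**Lemma 13.**

(a) The boundary of every chamber of $K$ is an integer combination of boundaries of chambers of $X$.

(b) Balls of radius $R\ge1$ in the panel graph of $X$ have size $O_k(R^{k+1})$.

(c) For every $\gamma>0$ there is $B$ such that, for large $n$, some set $W$ of panels has the following properties. Each ridge lies in at most $\gamma n$ members of $W$, and each $X$-connected set disjoint from $W$ has size at most $B$.

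*Proof.* First let $K=T$. For a chamber $x$, the chain $\sum_{y\in\{0,1\}^{k+1}}(-1)^{|y|}[x-y]$ is a cycle. If $x$ has level at least $k+1$, all its other terms have smaller level. Induction proves (a).

Let $p(\sigma)$ be the unique level-zero chamber containing the panel $\sigma$. This map is $(k+1)$-to-one. If $\sigma,\sigma'$ are adjacent, then $p(\sigma)-p(\sigma')=a(\mathbf e_i-\mathbf e_j)$ for some $i\ne j$ and $0\le a\le k$. This proves (b).

For (c), consider the $k+2$ linear forms
$$\ell(x)=\sum_{i=0}^k2ix_i\quad\text{and}\quad\ell(x)+x_s\quad(0\le s\le k).$$
Their values modulo $n$ determine $x$. On each $\mathbf e_i-\mathbf e_j$ with $i\ne j$, every form takes a nonzero integer value of absolute value at most $2k+1$. For a large constant $M$, let
$$J=\{0\le y<n:(y\bmod M)<k(2k+1)\}.$$
Put $\sigma$ in $W$ if some form maps $p(\sigma)$ into $J$.

A step in the panel graph changes each form by at most $k(2k+1)$, so it cannot jump over a block of $J$. On a connected set avoiding $W$, each form therefore takes at most $M$ values. We may take $B=(k+1)M^{k+2}$.

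As $\sigma$ ranges over the panels on a ridge, $p(\sigma)$ runs twice through a line in some direction $\mathbf e_i-\mathbf e_j$. On this line, each form takes each value at most $2k+1$ times. So the ridge lies in at most $2(k+2)(2k+1)|J|$ members of $W$. This is at most $\gamma n$ when $M$ and $n$ are large.

For $K=\Delta$, use the simplicial map $T\to\Delta$ that forgets the classes. Its chain map gives (a). Every path in the panel graph of the sum complex in $\Delta$ lifts from any lift of its first panel: put each new vertex in the missing class. This gives (b). It also gives (c), with $W$ the set of panels that are images of members of the partite $W$. Indeed, a ridge has at most $(k+1)!$ lifts, so it suffices to start with $\gamma/(k+1)!$. ∎

### The random part

Fix $\gamma>0$ so small that $\zeta=3(k+1)^2\gamma$ satisfies $\zeta+k\gamma\le c_k/4$, and $6(k+1)\gamma\le\eta$. Take $W$ and $B$ from Lemma 13.

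Give each panel $\sigma$ a set $Q_\sigma$ of *options*. These are the chambers containing $\sigma$ whose other panels all avoid $W$. If $\sigma\notin W$, add $\lceil n/\gamma\rceil$ distinct blank options. At most $k\gamma n$ chambers on $\sigma$ are excluded. Thus, for large $n$, the numbers $q_\sigma=|Q_\sigma|-\zeta n$ satisfy
$$n/2\le q_\sigma\le3n/\gamma,\qquad q_\sigma\ge n/\gamma\ \text{ if }\sigma\notin W.$$

A *selection* picks an option $\omega_\sigma$ for each panel so that chambers picked by different panels have no panel in common. The next proof uses the counting method of Rosenfeld, as developed in [WW].

**Lemma 14.** Selections exist. For a uniform selection, any set $I$ of panels, and any sets $B_\sigma\subseteq Q_\sigma$,
$$\Pr(\omega_\sigma\in B_\sigma\text{ for all }\sigma\in I)\le\prod_{\sigma\in I}\frac{|B_\sigma|}{q_\sigma}.\tag{8}$$

*Proof.* Let $Z(I)$ count the valid partial selections on $I$. We prove by induction on $|I|$ that $Z(I\cup\{\sigma\})\ge q_\sigma Z(I)$ for $\sigma\notin I$. By the induction hypothesis, at most $Z(I)/q_{\sigma'}$ selections on $I$ have a prescribed value at $\sigma'\in I$.

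Fix a chamber $t\in Q_\sigma$. There are at most $(k+1)^2n$ pairs $(\sigma',t')$ such that $\sigma'\in I$, $t'\in Q_{\sigma'}$, and $t'$ shares a panel $\tau$ with $t$. If $\sigma'\in W$, then $\sigma'\ne\tau$ by the definition of $Q_\sigma$. In that case $\sigma'$ shares a ridge with $\tau$, and $t'=\sigma'\cup\tau$. So at most $k(k+1)\gamma n$ of the pairs have $\sigma'\in W$.

The fraction of selections on $I$ that conflict with $t$ is therefore at most $(k+1)^2\gamma+2k(k+1)\gamma\le\zeta$. There are at most $n$ choices of $t$, and blanks cause no conflicts. This completes the induction.

Finally, the event in (8) contains at most $Z(I^c)\prod|B_\sigma|$ selections, out of a total of at least $Z(I^c)\prod q_\sigma$. ∎

Let $G$ be the set of chambers picked by a uniform selection, and put $Y=X\cup G$. Its maximum degree is at most $k+2$. Counting over ridges gives $|W|\le2\gamma N$, so (8) gives $\mathbb E|G|\le3\gamma N$. With probability at least $1/2$, the average degree is therefore at most $k+1+\eta$. It remains to show that a.a.s. $h(Y)\ge\varepsilon$, for a small constant $\varepsilon$.

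### Expansion

Suppose $\phi$ is minimal, its support $S$ is $Y$-connected and has size $m\ge1$, and $|\delta\phi|_Y<\varepsilon m$. By Lemmas 4 and 13(a), the restriction of $\phi$ to each $X$-component of $S$ violates a chamber of $X$. Hence the number $r$ of these components satisfies
$$r\le\varepsilon m.\tag{9}$$

**Case 1: $m\le\log^2n$.** Put $w=|S\cap W|$. The set $S\setminus W$ has at most $r+k(k+1)w$ components in the panel graph of $X$, so
$$m\le w+B(\varepsilon m+k(k+1)w).$$
If $\varepsilon\le1/(2B)$, this gives $w\ge2\beta m$ for a constant $\beta=\beta(k,B)>0$.

Every panel of $S\cap W$ picks a chamber, and that chamber is violated unless it contains a second panel of $S$. If $\varepsilon\le\beta$, at least $\beta m$ panels of $S$ must therefore pick a chamber containing a second panel of $S$. For fixed $S$, (8) bounds the probability of this by $2^m(2m/n)^{\beta m}$.

There are at most $N^{\varepsilon m}C^m$ sets of size $m$ satisfying (9), where $C=C(k)$. Since $N\le n^{k+1}$, the sum over $S$ and $m\le\log^2n$ is $o(1)$ provided $(k+1)\varepsilon\le\beta/2$.

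**Case 2: $m>\log^2n$.** We extract from $\phi$ a small certificate that does not involve $A$, and take a union bound over certificates. Let $R$ be a large constant and assume $\varepsilon\le1/R$. Let $b=O_k(R^{k+1})$ bound the size of the $X$-balls of radius $R$.

*The certificate.* Choose a spanning tree of $S$ in the panel graph of $Y$ with only $r-1$ edges that do not come from $X$. Walk around this tree. Mark every $R$-th position, starting with the first, and both ends of each step not coming from $X$.

Using (9), and padding by repetitions, we obtain panels $\sigma_0,\dots,\sigma_\ell$ with $\ell=\lfloor6m/R\rfloor$. Consecutive terms are within $X$-distance $R$ or lie in a common chamber of $G$. Let $P_0\subseteq G$ be the set of at most $\ell$ chambers used for steps of the second kind. The union $\Omega$ of the $X$-balls of radius $R$ around the $\sigma_i$ contains $S$, and $|\Omega|\le bm$.

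Let $\partial_\Omega t\in\mathbb Z^\Omega$ be the restriction of $\partial t$ to $\Omega$. Let $F$ be the set of violated chambers of $X$, and put $\Lambda=\langle\partial_\Omega t:t\in X\setminus F\rangle$. By Lemma 13(a), the subgroup of $\mathbb Z^\Omega/\Lambda$ generated by all the $\partial_\Omega t$, for $t\in K$, has at most $|F|\le\varepsilon m$ generators.

Apply Lemma 5(b) with $q=\lceil\varepsilon^{-1/2}\rceil$. We obtain a set $P_1\subseteq G$ of $o_\varepsilon(1)m$ unviolated chambers, each with a panel in $\Omega$, such that
$$E=\{t\in K:\partial_\Omega t\notin\Lambda+\langle\partial_\Omega P_1\rangle\}$$
contains no unviolated chamber of $G$. With $P=P_0\cup P_1$, we therefore have
$$P\subseteq G,\qquad |G\cap E|\le\varepsilon m.\tag{10}$$

Since $\phi$ is supported in $\Omega$, the set $E$ contains all violated chambers of $K$. There are at least $c_knm$ of these, and each has a panel in $S$. So at least $c_km/2$ panels are *rich*, meaning that they lie in at least $c_kn/2$ chambers of $E$.

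The certificate is $((\sigma_i),P_0,F,P_1)$. It determines $E$. We need only consider certificates with at least $c_km/2$ rich panels in which no two chambers of $P$ share a panel.

*The probability of a certificate.* Fix a certificate and a set $I$ of $\lceil c_km/2\rceil$ rich panels. For $\sigma\in I$,
$$|Q_\sigma\setminus E|\le|Q_\sigma|-c_kn/2+k\gamma n\le q_\sigma-c_kn/4\le(1-c_k\gamma/12)q_\sigma.$$

To bound the probability of (10), specify which panel picks each chamber of $P$. Specify also the at most $\varepsilon m$ members of $I$ that pick from $E$. There are at most $(k+1)^{|P|}e^{o_\varepsilon(1)m}$ choices. For large $R$ and small $\varepsilon$, at least $c_km/4$ further members of $I$ must pick outside $E$. By (8), the probability of (10) is at most
$$\rho^{|P|}e^{-\kappa m+o_\varepsilon(1)m},\qquad\text{where }\rho=\frac{2(k+1)}n,\quad\kappa=\frac{c_k^2\gamma}{48}.$$

*The sum over certificates.* We sum $\rho^{|P|}$, charging a factor $\rho$ when a chamber of $P$ is first recorded. There are $N$ choices for $\sigma_0$. Each later step contributes at most the sum of the following three terms:

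- $b$, for a move within an $X$-ball;
- $k$, for a move through an already recorded chamber, since at most one contains the current panel;
- $kn\rho=2k(k+1)$, for a move through a new chamber.

The set $F$ is chosen from at most $(k+1)bm$ chambers, and $P_1\cap P_0$ from at most $m$. The set $P_1\setminus P_0$ is chosen from at most $bmn$ chambers, each with weight $\rho$. All three sets have size $o_\varepsilon(1)m$, so by (1) they contribute a factor $e^{o_\varepsilon(1)m}$.

The total probability for a given $m$ is thus at most
$$N\big(b+3k(k+1)\big)^{6m/R}e^{-\kappa m+o_\varepsilon(1)m}.$$
Since $b$ is polynomial in $R$, we can choose first $R$ and then $\varepsilon$ to make this at most $Ne^{-\kappa m/2}$. The sum over $m>\log^2n$ is $o(1)$. This proves Theorem 2. ∎

## 7. Proof of Theorem 3

We show that expansion forces linearly many dependencies among the chambers. This is in the spirit of the redundancy bounds for locally testable codes in [BGKSV]. All cochains in this section are on $Y$, with coefficients in $\mathbb F$.

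Since $H^{k-1}(Y)=0$, the dimension of $Z^{k-1}(Y)$ is at most the number of ridges. Hence
$$\dim H^k(Y)\le|Y|-N+2kN/n.$$
The average degree is $(k+1)|Y|/N$. If $1/\varepsilon>\log n$, the theorem follows from $\dim H^k(Y)\ge0$. Bounded $n$ is covered by enlarging $C$. So assume that $n$ is large and $1/\varepsilon\le\log n$. It suffices to prove
$$\dim H^k(Y)\ge e^{-O_{k,D}(1/\varepsilon)}N.\tag{11}$$

Let $U$ be the set of chambers $t\in Y$ whose indicator $1_t$ is not a coboundary.

**The set $U$ is large.** For $t\in Y\setminus U$, choose $\phi_t$ with $\delta\phi_t=1_t$ and $|\phi_t|\le1/\varepsilon$. Extend $1_t\mapsto\phi_t$ to a linear map $\Phi$ on cochains supported outside $U$.

Call a panel *free* if it lies in no chamber of $U$. For a free panel $\sigma$, the cochain $1_\sigma-\Phi\delta1_\sigma$ is a cocycle, and hence a coboundary. Its support has size at most $1+D/\varepsilon\le n-k$, so it is zero. Therefore every $z$ supported on free panels satisfies $z=\Phi\delta z$, and so $|z|\le|\delta z|_Y/\varepsilon$.

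For a ridge $\tau$, write $\delta1_\tau=z+z'$, with $z$ supported on free panels and $z'$ on the others. Since $\delta z=-\delta z'$, we have $|z|\le D|z'|/\varepsilon$. Summing over ridges shows that at least $\varepsilon N/(D+1)$ panels are not free. Thus
$$|U|\ge\frac{\varepsilon N}{(k+1)(D+1)}.$$

**Many members of $U$ are independent in $H^k(Y)$.** A *circuit* is a minimal subset of $U$ whose classes in $H^k(Y)$ are linearly dependent. By the definition of $U$, each circuit has size $s\ge2$.

A circuit is the support of $\delta\phi$ for some minimal $\phi$ with $|\phi|\le s/\varepsilon$. The support of $\phi$ is $Y$-connected, since otherwise one component would give a smaller dependency. For circuits through a given chamber, there are $e^{O_{k,D}(s/\varepsilon)}$ choices for this support. The circuit is then a subset of the at most $Ds/\varepsilon$ chambers on it. So each chamber lies in at most $M^s$ circuits of size $s$, where $1\le M=e^{O_{k,D}(1/\varepsilon)}$.

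Keep each member of $U$ independently with probability $p=1/(4M^2)$. The expected number of circuits kept is at most
$$|U|\sum_{s\ge2}(Mp)^s\le2M^2p^2|U|=p|U|/2.$$
Delete one member of each kept circuit. For some outcome, an independent set of size at least $p|U|/2$ remains. This proves (11), and Theorem 3. ∎
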